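\documentclass[12pt,a4paper]{amsart}
\allowdisplaybreaks[1]
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\hH}{\widehat{\mathfrak{H}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\tPsi}{\widetilde{\Psi}}

\begin{document}

\title[Families of MZVs attached to a linear form]{Linear and algebraic relations of the families of multiple zeta values attached to a linear form}
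\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose, Murahara and Onozuka determined the linear relations among the families $(Z(A(x+y)^sB))_{s\ge0}$ of multiple zeta values. We replace $x+y$ by an arbitrary rational linear form $P$. Unless $P$ is proportional to $x-y$, $2x+y$ or $x+2y$, we give an explicit basis of the resulting families and prove that it is algebraically independent, even on any infinite set of exponents $s$. For the three remaining forms we exhibit further relations and characterize all linear relations by a finite criterion. For every $P$, the families are interpolated by Dirichlet series.
\end{abstract}

\maketitle

\section{Introduction}

The multiple zeta values (MZVs) are the real numbers
\[
\zeta(k_1,\ldots,k_r):=\sum_{0<n_1<\cdots<n_r}\frac1{n_1^{k_1}\cdots n_r^{k_r}}
\qquad(k_i\in\ZZ_{>0},\ k_r\ge2).
\]
Following Hoffman \cite{Hof97}, we encode them by words in $\HH:=\QQ\langle x,y\rangle$, through the linear map $Z$ on $y\HH x$ that sends $yx^{k_1-1}\cdots yx^{k_r-1}$ to $\zeta(k_1,\ldots,k_r)$. The duality formula reads $Z\circ\tau=Z$, where $\tau$ reverses a word and exchanges $x$ with $y$. To a non-zero linear form $P=ax+by\in\HH$ we attach the families
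\[
f_P(A,B):=\bigl(Z(AP^sB)\bigr)_{s\ge0}\qquad(A\in y\HH,\ B\in\HH x).
\]
For $P=\lambda x+y$, they include the sequences $\zeta^\lambda(\mathbf{k},\{1\}^s,\mathbf{l})$ of Yamamoto's interpolated MZVs \cite{Yam13}.

The main theorem of Hirose, Murahara and Onozuka \cite{HMO19} concerns $P=x+y$ and has three parts. First,
\begin{equation}\label{eq:HMO}
f_{x+y}(yw_1,w_2x)=f_{x+y}(y,(\tau(w_1)\diamond w_2)x)\qquad(w_1,w_2\in\HH)
\end{equation}
for a certain product $\diamond$ on $\HH$; this is a reformulation of the linear part of Kawashima's relation \cite{Kaw09}. Second, the families $f_{x+y}(y,wx)$, with $w$ a word, are $\QQ$-linearly independent. Third, each $f_{x+y}(A,B)$ has the form $L_1(s)+sL_2(s)$ with Dirichlet series $L_1,L_2$. The product $\diamond$ was later applied to the quasi-derivation relation \cite{KMM19}, and the linear part of Kawashima's relation was shown to give all linear relations among parametrized multiple series \cite{HMO21}. We know of no earlier determination of the relations for a general $P$. In this paper we extend all three parts to other forms, and we strengthen linear independence to algebraic independence.

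Scaling $P$ by $c$ multiplies the $s$-th entry by $c^s$, and duality gives $f_P(A,B)=f_{\tau(P)}(\tau(B),\tau(A))$. We therefore assume throughout that
\[
a,b\ \text{are coprime integers with}\ a\ge|b|.
\]
We call $P$ \emph{generic} if $a$, $|b|$ and $a-b$ are pairwise distinct. The only non-generic forms are $x$, $x+y$, $x-y$ and $2x+y$.

Let $\cU$ be the set of words not beginning with $x$, and $\cV$ the set of words not ending with $y$; both contain the empty word $1$. Let $\cW$ be the set of words in $y\HH x$. For generic $P$, put
\[
\cB_P:=\{(uy,P^lxv)\mid l\ge0,\ u\in\cU,\ v\in\cV,\ (u,v)\notin\{1\}\times\cW\}.
\]
We also put $\cB_{x+y}:=\{(y,wx)\}$ and $\cB_x:=\{(y^j,wx)\mid j\ge1\}$, where $w$ runs over all words. Finally, let
\[
\Theta:=\{\theta\in\QQ\mid a\theta\in\ZZ_{>0}\text{ or }b\theta\in\ZZ_{>0}\}.
\]
Families are added and multiplied entrywise.

\begin{thm}[Main theorem]\label{main}
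The following statements hold.
\begin{enumerate}
\item[(i)] For every $P$ and every $w\in\cW$,
\begin{multline*}
\sum_{w=uxv}f_P(uy,Pxv)-\sum_{w=uyv}f_P(uy,Pxv)\\
=(a-b)\Bigl(\sum_{w=uv}f_P(uy,xv)-Z(w)f_P(y,x)\Bigr),
\end{multline*}
where $u,v$ run over words, possibly empty.
\item[(ii)] Let $P\ne x-y,\,2x+y$. The families indexed by $\cB_P$ form a basis of the $\CC$-span of all $f_P(A,B)$. Moreover, if $f_1,\ldots,f_r$ are indexed by distinct elements of $\cB_P$ and $Q$ is a non-zero polynomial over $\CC$, then only finitely many entries of $Q(f_1,\ldots,f_r)$ vanish.
\item[(iii)] For every $P$, $A\in y\HH$ and $B\in\HH x$, there are unique absolutely summable sequences $(c_\theta)_{\theta\in\Theta}$ and $(c'_\theta)_{\theta\in\Theta}$ with
\[
Z(AP^sB)=\sum_{\theta\in\Theta}\frac{c_\theta+sc'_\theta}{\theta^s}\qquad(s\in\ZZ_{\ge0}).
\]
Here $c'_\theta=0$ unless both $a\theta$ and $b\theta$ are positive integers.
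\end{enumerate}
\end{thm}

By a \emph{shift} of a relation we mean the result of replacing $s$ by $s+l$ with $l\ge0$. In the proof of (ii), families are reduced to the basis by means of the relations listed below only, so we obtain the following.

\begin{cor}
For generic $P$, all polynomial relations over $\CC$ among the $f_P(A,B)$ are generated by bilinearity, by $f_P(AP,B)=f_P(A,PB)$, and by the shifts of Theorem \ref{main} (i). For $P=x+y$, they are generated by bilinearity and \eqref{eq:HMO}. In both cases, a relation that holds for infinitely many $s$ holds for all $s$.
\end{cor}

\begin{rem}
We work over $\CC$ because $Z(w)$ occurs as a coefficient in (i). Since (i) is linear in $w$, every $\QQ$-linear relation among MZVs produces a $\QQ$-linear relation among the families of a generic form.
\end{rem}

The families listed in the definition of $\cB_P$ for generic $P$ are linearly independent \emph{only} when $P$ is generic. Indeed, $f_x(y,Px)=f_x(y,xx)$ for $P=x$, duality gives $f_{x+y}(yy,x)=f_{x+y}(y,xx)$, and the other two forms satisfy the following relations.

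\begin{thm}\label{extra}
We have
\begin{align*}
2f_P(y,xx)-2f_P(yy,x)&=3f_P(y,Px)&&\text{for }P=x-y,\\
f_P(yPy,x)+2f_P(yy,xx)&=2f_P(yy,Px)&&\text{for }P=2x+y.
\end{align*}
\end{thm}

\begin{rem}
For these two forms, Theorem \ref{criterion} characterizes all linear relations by finitely many explicit conditions. We do not obtain a basis in closed form for them, nor do we determine their algebraic relations.
\end{rem}

We close the introduction with the two familiar cases of Theorem \ref{main} (i).

\begin{ex}[Derivation relation]
Let $\partial_n$ be the derivation of $\HH$ with $\partial_n(x)=-\partial_n(y)=y(x+y)^{n-1}x$. Ihara, Kaneko and Zagier \cite{IKZ06} proved that
\begin{equation}\label{eq:der}
Z(\partial_n(w))=0\qquad(n\ge1,\ w\in\cW).
\end{equation}
For $P=x+y$, the $s$-th entry of (i) is \eqref{eq:der} with $n=s+2$. Our proof of (i) uses \eqref{eq:der} to evaluate a constant.
\end{ex}

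\begin{ex}[Harmonic product]
By the sum formula \cite{Gra97}, we have $(a-b)Z(yP^sx)=(a^{s+1}-b^{s+1})\zeta(s+2)$. Thus (i) expands $(a^{s+1}-b^{s+1})Z(w)\zeta(s+2)$ into MZVs. For $P=x$ this is the expansion given by the harmonic product.
\end{ex}

\section{Proof of Theorem \ref{main} (i)}

Put $\omega_x:=d\xi/\xi$ and $\omega_y:=d\xi/(1-\xi)$. For a word $w$ with letters $w_1,\ldots,w_k$, let $I(\alpha;w;\beta)$ be the integral of $\prod_i\omega_{w_i}(\xi_i)$ over $\alpha<\xi_1<\cdots<\xi_k<\beta$. Then $Z(w)=I(0;w;1)$ for $w\in\cW$. With $\hH:=\CC\langle\langle x,y\rangle\rangle$, put
\[
\Phi(\xi):=\sum_{u\in\cU}I(0;u;\xi)\,u\in\hH/x\hH,\qquad
\Psi(\eta):=\sum_{v\in\cV}I(\eta;v;1)\,v\in\hH/\hH y.
\]
All analytic statements about such series are meant coefficientwise. The series $\Phi$ is holomorphic on $|\xi|<1$, with $\Phi(0)=1$, and grows at most like a power of a logarithm at $1$. The same holds for $\Psi$ with $0$ and $1$ exchanged.

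We work with formal sums $R=\sum R_{u,v}\,u\otimes v$ over $\cU\times\cV$, that is, in the completed tensor product of the two quotients. The \emph{degree} of $(u,v)$ is the length of $uv$. For $\alpha,\beta\in\hH$ we write
\[
R[\alpha,\beta]:=\sum R_{u,v}\,u\alpha\otimes\beta v.
\]
For complex parameters $p,q$, put
\begin{gather*}
X:=p-x,\qquad Y:=q-y,\qquad C:=X-Y,\\
\tPhi(\xi):=\xi^{-p}(1-\xi)^q\Phi(\xi),\qquad \tPsi(\eta):=\eta^p(1-\eta)^{-q}\Psi(\eta).
\end{gather*}
Then
\begin{equation}\label{eq:ode}
d\tPhi=-\tPhi\,(X\omega_x+Y\omega_y),\qquad d\tPsi=(X\omega_x+Y\omega_y)\tPsi.
\end{equation}
Our generating functions are
\[
F(p,q):=\iint_{0<\xi<\eta<1}\tPhi(\xi)\omega_y(\xi)\otimes\tPsi(\eta)\omega_x(\eta),\qquad G(p,q):=F(p,q)[C,1].
\]
Iterated integrals with beta-type factors of this kind are studied systematically by Hirose and Sato \cite{HS26}. We prove the properties that we need directly.

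\begin{lem}\label{analytic}
The integral $F$ converges absolutely for $\Re p,\Re q<1$, and
\begin{equation}\label{eq:taylor}
F_{u,v}(p,q)=\sum_{s\ge0}Z(uy(px+qy)^sxv)\qquad(|p|,|q|<1).
\end{equation}
It tends to $0$ as $|p|+|q|\to\infty$ in $\Re p,\Re q\le0$, and $F/(\Gamma(1-p)\Gamma(1-q))$ extends to an entire function. If $(1-\xi)^{q-1}\Phi(\xi)=\sum_{n\ge1}\alpha_n(q)\xi^{n-1}$, then
\begin{equation}\label{eq:res}
\Res_{p=n}F=-\alpha_n(q)\otimes\int_0^1\eta^{n-1}(1-\eta)^{-q}\Psi(\eta)\,d\eta\qquad(n\ge1,\ \Re q<1).
\end{equation}
\end{lem}

\begin{proof}
Cut the domain into the parts $\eta<1/2$, $\xi<1/2<\eta$ and $\xi>1/2$. On the first two, integration in $\xi$ shows absolute convergence and gives
\begin{gather*}
\sum_{n\ge1}\frac{\alpha_n(q)}{n-p}\otimes\int_0^{1/2}\eta^{n-1}(1-\eta)^{-q}\Psi\,d\eta,\\
\sum_{n\ge1}\frac{2^{p-n}\alpha_n(q)}{n-p}\otimes\int_{1/2}^1\eta^{p-1}(1-\eta)^{-q}\Psi\,d\eta.
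\end{gather*}
Both sums converge locally uniformly for $p\notin\ZZ_{>0}$. The last integral and the third part are treated in the same way by expanding at $\eta=1$, which produces only simple poles along $q\in\ZZ_{>0}$. This proves the continuation and \eqref{eq:res}.

The variables $\sigma_1=\log(\eta/\xi)$ and $\sigma_2=\log((1-\xi)/(1-\eta))$ map the domain diffeomorphically onto $\mathbb{R}_{>0}^2$. Thus $F_{u,v}$ is the integral of $e^{p\sigma_1+q\sigma_2}$ against an integrable function, and the decay is the Riemann--Lebesgue lemma for Laplace transforms. Finally, $(p\sigma_1+q\sigma_2)^s/s!=I(\xi;(px+qy)^s;\eta)$, which gives \eqref{eq:taylor}.
\end{proof}

\begin{lem}[Key lemma for Theorem \ref{main}]\label{contiguity}
Put $M_1:=(1+C)^{-1}X$, $M_2:=Y^{-1}C$ and
\[
J:=\int_0^1\bigl(\Phi(\xi)C\otimes\Psi(\xi)-\Phi(\xi)\otimes(1+C)\Psi(\xi)\bigr)d\xi.
\]
Then $J$ does not depend on $p,q$, and
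\begin{align}
G(p+1,q)&=G(p,q)[M_1^{-1},M_1]+J[M_1^{-1},(1+C)^{-1}],\label{eq:p}\\
G(p,q+1)&=G(p,q)[M_2^{-1},M_2]-J[1,Y^{-1}].\label{eq:q}
\end{align}
\end{lem}

\begin{proof}
The scalar part $p-q$ of $C$ cancels in $J$. For the rest we may assume $\Re p,\Re q<0$. The integrand of $F(p+1,q)$ is $\tPhi(\omega_x+\omega_y)\otimes\tPsi\,d\eta$, and \eqref{eq:ode} gives
\[
\tPhi X(\omega_x+\omega_y)=\tPhi C\omega_y-d\tPhi,\qquad
(1+C)\tPsi\,d\eta=X\tPsi\omega_x-d((1-\eta)\tPsi).
\]
We use the first identity to integrate in $\xi$ and then the second to integrate in $\eta$. Boundary terms arise only on $\xi=\eta$, and we get
\[
F(p+1,q)[X,1+C]=F(p,q)[C,X]+J.
\]
Applying $[M_1^{-1},(1+C)^{-1}]$ yields \eqref{eq:p}. Similarly, the integrand of $F(p,q+1)$ is $\tPhi\,d\xi\otimes\tPsi(\omega_x+\omega_y)$, and
\[
Y\tPsi(\omega_x+\omega_y)=d\tPsi-C\tPsi\omega_x,\qquad
\tPhi(1-C)\,d\xi=\tPhi Y\omega_y+d(\xi\tPhi).
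\]
Hence $F(p,q+1)[C-1,Y]=F(p,q)[Y,C]-J$. Applying $[1,Y^{-1}]$ yields \eqref{eq:q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $\mu(u\otimes v):=uv$, taken in $\hH/(x\hH+\hH y)$. We have $\mu(G)=g_1+\sum_{w\in\cW}g_ww$, where
\[
g_w=(p-q)\sum_{w=uv}F_{u,v}+\sum_{w=uyv}F_{u,v}-\sum_{w=uxv}F_{u,v}.
\]
Clearly $\mu(G[M_1^{-1},M_1])=\mu(G)$. Since $x$ commutes with $X$, the image under $\mu$ of the last term of \eqref{eq:p} is
\begin{align*}
\int_0^1\Phi\,(yX^{-1}-X^{-1}y-X^{-1})\Psi\,d\xi
&=\int_0^1d\bigl((1-\xi)\Phi X^{-1}\Psi\bigr)\\
&=-\frac1p\Bigl(1+\sum_{w\in\cW}Z(w)w\Bigr).
\end{align*}
In the last step we used $\Phi(\xi)=1+O(\xi)$ and $X^{-1}\equiv p^{-1}$ modulo $x\hH$. It follows that $g_w-Z(w)g_1$ is invariant under $p\mapsto p+1$.

Fix $q\in(-1,0)$. By Lemma \ref{analytic}, this periodic function is holomorphic on $\Re p<1$ and is $o(|p|)$ on the strip $-1\le\Re p\le0$. By Liouville's theorem it is constant. Its value at $p=q$ is $-\sum_sq^sZ(\partial_{s+1}(w))$, which vanishes by \eqref{eq:der}. Therefore $g_w=Z(w)g_1$ identically. It remains to put $(p,q)=(at,bt)$ and to compare the coefficients of $t^{s+1}$.
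\end{proof}

\section{Proofs of Theorem \ref{main} (ii) and (iii)}

We prove (iii) first, since (ii) is read off from the Dirichlet coefficients. Let $\mathcal{D}$ be the ring of formal sums $\sum_\rho c_\rho(s)\rho^{-s}$, where $\rho$ runs over $K^{-1}\ZZ_{>0}$ for some $K\in\ZZ_{>0}$ and the $c_\rho$ are polynomials of bounded degree with absolutely summable coefficients. The next lemma is the uniqueness argument of \cite[Section 3]{HMO19}.

\begin{lem}\label{unique}
A non-zero element of $\mathcal{D}$ vanishes at only finitely many $s\in\ZZ_{\ge0}$.
\end{lem}

\begin{proof}
Take the least $\rho$ with $c_\rho\ne0$. The other terms add up to $O(s^d(\rho+1/K)^{-s})$ for some $d$, so $c_\rho(s)\rho^{-s}$ dominates for large $s$.
\end{proof}

Suppose that $b(a-b)\ne0$. Since $\{y,P\}$ and $\{x,P\}$ each generate $\HH$, the rule $f_P(AP,B)=f_P(A,PB)$ shows that every $f_P(A,B)$ is a linear combination of the families
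\begin{equation}\label{eq:span}
f_P(uy,P^lxv)\qquad(l\ge0,\ u\in\cU,\ v\in\cV).
\end{equation}
We write $F(t):=F(at,bt)$ and $G(t):=G(at,bt)$. By Lemma \ref{analytic}, their poles lie in $\Theta$ and have order at most two. They are simple unless $at$ and $bt$ are both positive integers. Applying \eqref{eq:p} $a$ times and \eqref{eq:q} $|b|$ times (backwards if $b<0$), we obtain
\begin{equation}\label{eq:rec}
G(t+1)=G(t)[M(t)^{-1},M(t)]+r(t).
\end{equation}
We scale $M(t)$ so that its constant term in $\hH$ is $1$. The coefficients of $M(t)^{\pm1}-1$ and of $r(t)$ are then rational functions which are $O(1/t)$ at infinity and have their poles in $N^{-1}\ZZ$, where $N:=|ab(a-b)|$.

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Uniqueness follows from Lemma \ref{unique}, applied to even and to odd $s$ separately. Existence is clear from the defining series for $P=x$, and is proved in \cite{HMO19} for $P=x+y$ (see \eqref{eq:star} below). So let $b(a-b)\ne0$.

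Let $\Omega$ be the set of $t\in\CC$ at distance at least $1/(2N)$ from $N^{-1}\ZZ$. We claim that $G(t)=o(|t|)$ on $\Omega$. On the strip $0\le\Re t\le1$, Lemma \ref{analytic} gives $G(at-a,bt-|b|)=o(|t|)$, and a bounded number of applications of Lemma \ref{contiguity} gives the claim there. On all of $\Omega$ we use induction on the degree. By \eqref{eq:rec} and the induction hypothesis, $G_{u,v}(t+1)-G_{u,v}(t)$ is bounded on $\Omega$ and tends to $0$ at infinity. Summing these differences from the strip to $t$ proves the claim.

Hence $F=G[C^{-1},1]$ tends to $0$ on $\Omega$. Integrating over the circles $|t|=(k+\frac12)/N$ and letting $k\to\infty$, we find from \eqref{eq:taylor} that
\begin{equation}\label{eq:dirichlet}
Z(uyP^{s+l}xv)=-\sum_{\theta\in\Theta}\Res_{t=\theta}\frac{F_{u,v}(t)}{t^{s+l+1}}.
\end{equation}
Each term has the required shape. For large $|\theta|$, by \eqref{eq:rec}, the polar coefficients of $G_{u,v}$ at $\theta+1$ and at $\theta$ differ by $O(1/|\theta|)$ times polar coefficients of entries of lower degree. By induction they are $O(\log^d|\theta|)$, where $d$ is the degree of $(u,v)$. Thus $c_\theta$ and $c'_\theta$ are $O(|\theta|^{-2}\log^d|\theta|)$, and are absolutely summable.
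\end{proof}

For (ii) we need three general lemmas. Let $T$ be a set of the form $t_0+\ZZ_{\ge0}$ or $t_0-\ZZ_{\ge0}$. A \emph{germ} is a sequence on $T$ considered up to finitely many terms; germs form a $\CC(t)$-vector space. Put $\Delta g(t):=g(t+1)-g(t)$. We shall use the following evident fact.
\begin{itemize}
\item[$(*)$] Let $\rho\in\CC(t)$ and $k\ge1$. In the partial fraction decomposition of $\Delta\rho$, the coefficients of $(t-\theta)^{-k}$ add up to zero when $\theta$ runs over a class modulo $\ZZ$.
\end{itemize}
The first two lemmas are standard in the theory of harmonic sums (compare \cite{AS18,CEM05}), and the third is a form of the criterion of Shapiro and Sparer \cite{SS86}. We include the short proofs.

\begin{lem}\label{nested}
Take an alphabet whose letters $e$ are distinct functions $e(t)$ of the form $t^{-k}$ or $(t+\frac12)^{-k}$ with $k\ge1$. Let $S_E$ be germs indexed by the words $E$ in this alphabet. Assume that $S_\emptyset=1$, and that $\Delta S_{Ee}-e(t)S_E$ lies in the $\CC(t)$-span of the $S_{E'}$ with $E'$ shorter than $E$. Then the $S_E$ are linearly independent over $\CC(t)$.
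\end{lem}

\begin{proof}
Choose a non-trivial relation $\sum c_ES_E=0$ whose maximal word length $n$ is least, and which has as few words of length $n$ as possible. Then $n\ge1$, and we may assume $c_E=1$ for one word of length $n$. By minimality, applying $\Delta$ gives the trivial relation. Thus the $c_E$ of length $n$ are constants, and $\Delta c_E+\sum_ec_{Ee}\,e(t)=0$ for every $E$ of length $n-1$. By $(*)$ all these $c_{Ee}$ vanish, a contradiction.
\end{proof}

\begin{lem}\label{zeros}
Let $g_0=1,g_1,\ldots,g_n$ be germs on $t_0+\ZZ_{\ge0}$ such that $\Delta g_i\in\sum_{j<i}\CC(t)g_j$. Then a non-zero germ in $\sum_i\CC(t)g_i$ has only finitely many zeros.
\end{lem}

\begin{proof}
By induction and the Euler--Maclaurin formula, every germ $g$ in this space has an asymptotic expansion $\sum_{j\ge j_0}\pi_j(\log t)t^{-j}$ with polynomials $\pi_j$. It suffices to show, by induction on $n$, that $g=0$ if the expansion is zero. This is clear for $n=0$. For $n>0$ we may assume that the coefficient of $g_n$ in $g$ is $1$. Then $\Delta g$ lies in $\sum_{j<n}\CC(t)g_j$ and has zero expansion, so it vanishes. Hence $g$ is constant, and the constant is $0$.
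\end{proof}

\begin{lem}\label{primes}
Let $L_i=\sum_{n\ge1}c_i(n)n^{-s}$ $(1\le i\le r)$ be formal Dirichlet series. If every non-trivial linear combination of the $c_i$ is non-zero at infinitely many primes, then the $L_i$ are algebraically independent over $\CC$.
\end{lem}

\begin{proof}
We may assume that all $c_i(1)$ vanish. Let $Q\ne0$ be a polynomial, let $d$ be the degree of its lowest homogeneous part, and let $\beta$ be the symmetric $d$-linear form of that part. The vectors $\mathbf{c}(\ell)=(c_i(\ell))_i$, with $\ell$ prime, span $\CC^r$ even after finitely many are removed. So we can choose distinct primes $\ell_1,\ldots,\ell_d$ one after another such that $\beta(\mathbf{c}(\ell_1),\ldots,\mathbf{c}(\ell_d))\ne0$. The coefficient of $(\ell_1\cdots\ell_d)^{-s}$ in $Q(L_1,\ldots,L_r)$ is $d!$ times this number.
\end{proof}

We now turn to the main step. Let $\cM$ be the graded space of finitely supported functions $m(u,v)$ on pairs of words which vanish outside $\cU\times\cV$. We extend such functions bilinearly to power series, and put $\langle m,R\rangle:=\sum m(u,v)R_{u,v}$. The invertible elements $\gamma\in\hH$ act on $\cM$ from the left by
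\[
(\gamma m)(u,v):=m(u\gamma,\gamma^{-1}v),\qquad\text{so that}\quad
\langle m,R[\gamma^{-1},\gamma]\rangle=\langle\gamma^{-1}m,R\rangle.
\]
The corresponding infinitesimal action is
\[
(D_wm)(u,v):=m(uw,v)-m(u,wv).
\]
For a word $w$, the operator $D_w$ lowers the degree by the length of $w$.

\begin{lem}[Key lemma for Theorem \ref{main} (ii)]\label{words}
Let $\cN$ be a graded subspace of $\cM$ whose part of degree $0$ is zero, and which is stable under $D_x$, $D_y$, $D_{x^2}$ and $D_{y^2}$. Then, for every $m\in\cN$, the value $m(u,v)$ depends only on the word $uv$.
\end{lem}

\begin{proof}
The conclusion is equivalent to $D_xm=D_ym=0$. We prove it for homogeneous $m$ by induction on the degree $n$. For $n\le1$ it follows from the assumption on degree $0$. Let $n\ge2$. By the induction hypothesis, $D_xm(u,v)=\lambda(uv)$ and $D_{x^2}m(u,v)=\nu(uv)$ for some functions $\lambda,\nu$. Now
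\[
\nu(uv)=D_xm(ux,v)+D_xm(u,xv)=2\lambda(uxv).
\]
Comparing the pairs $(u,v)$ and $(1,uv)$, we get
\[
\lambda(uxv)=\lambda(xuv)=D_xm(x,uv)=0,
\]
because $x\notin\cU$. Also $\lambda(y^{n-1})=D_xm(1,y^{n-1})=0$, because $y^{n-1}\notin\cV$. Hence $D_xm=0$. The proof of $D_ym=0$ is symmetric, with a letter $y$ moved to the end of the word.
\end{proof}

\begin{prop}\label{residues}
Let $P$ be generic and $T:=1/a+\ZZ_{\ge0}$. Then every non-trivial $\CC(t)$-linear combination of the sequences
\[
T\ni\theta\mapsto\Res_{t=\theta}F_{u,v}(t)\qquad\bigl((u,v)\in(\cU\times\cV)\setminus(\{1\}\times\cW)\bigr)
\]
has only finitely many zeros.
\end{prop}

\begin{proof}
Since $a\ge2$, we have $bt\notin\ZZ$ on $T$, so the poles on $T$ are simple. Let $R(t)$ be the residue of $G$ at $t\in T$. The entry of degree $0$ of \eqref{eq:p} is $G_{1,1}(p+1,q)=G_{1,1}(p,q)-1/p$, whence $R_{1,1}=-1/a$. By \eqref{eq:rec},
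\[
R(t+1)=R(t)[M(t)^{-1},M(t)]
\]
for large $t$. So Lemma \ref{zeros} applies to the entries of $R$, ordered by degree, and it suffices to show that our combination is not the zero germ. Suppose that it is, and fix $k\ge2$ at least as large as all degrees occurring in it.

\emph{Step 1: the space of relations.} Let $\cR$ be the space of all $m\in\CC(t)\otimes\cM_{\le k}$ for which $\langle m(t),R(t)\rangle$ is the zero germ. Since $F=G[C^{-1},1]$, the function $F_{u,v}$ is $G_{u,v}/((a-b)t)$ plus rational multiples of entries of lower degree. Our combination therefore gives a non-zero $m_0\in\cR$ whose part of top degree vanishes on $\{1\}\times\cW$.

Fix a basis of $\cR$, and let $\cR_t\subset\cM_{\le k}$ be the span of its values at $t$. Then $t\mapsto\cR_t$ is a rational map from the line to a Grassmannian. If $m\in\cR$, then $M(t)^{-1}m(t+1)\in\cR$. Hence we can choose $t_1\in T$ so large that
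\begin{equation}\label{eq:transport}
\cR_{t+1}=M(t)\cR_t,\qquad\langle\cR_t,R(t)\rangle=0\qquad(t\in T,\ t\ge t_1),
\end{equation}
and that $m_0(t_1)$ lies in $\cR_{t_1}$ and has the same degree as $m_0$.

\emph{Step 2: the stabilizer.} This step follows the pattern of difference Galois theory \cite{PS97}. Let $U$ be the unipotent algebraic group of series with constant term $1$, taken modulo words of length greater than $k$. Let $H\subset U$ be the stabilizer of $\cR_{t_1}$. For $\gamma\in U$, make $x$ and $y$ commute, take the logarithm, and keep the terms of degree at most two. This defines a homomorphism
\[
\pi\colon U\to\CC x+\CC y+\CC x^2+\CC xy+\CC y^2.
\]
We claim that $\pi|_H$ is surjective. Its image is a linear subspace, so let $\chi$ be a linear form vanishing on $\pi(H)$. Then $\chi\circ\pi$ descends to a regular function on the orbit $U\cR_{t_1}\cong U/H$. The orbit is locally closed in the Grassmannian. By \eqref{eq:transport} it contains $\cR_t$ for infinitely many $t$, and hence for all but finitely many $t\in\CC$. Evaluating the regular function at $\cR_t$, we obtain $\rho\in\CC(t)$ with
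\[
\Delta\rho(t)=\chi(\pi(M(t))).
\]

When $x$ and $y$ commute, $M_1$ and $M_2$ are the factors by which the function $\Gamma(X)/(\Gamma(Y)\Gamma(1+C))$ changes under $p\mapsto p+1$ and $q\mapsto q+1$. Put
\[
(n_1,n_2,n_3):=(a,b,a-b),\qquad(z_1,z_2,z_3):=(x,y,x-y).
\]
Then the commutative image of $M(t)$ is
\[
\prod_{i=1}^3\prod_{h\in I_i}\Bigl(1-\frac{z_i}{n_it+h}\Bigr)^{\varepsilon_i},
\]
where $\varepsilon_i=\pm1$ and $I_i$ consists of $|n_i|$ consecutive integers. Therefore
\[
\Delta\rho(t)=-\sum_{j=1}^2\sum_{i=1}^3\frac{\varepsilon_i\chi(z_i^j)}{j}\sum_{h\in I_i}\frac1{(n_it+h)^j}.
\]
The innermost sum has exactly one pole in each class of $n_i^{-1}\ZZ/\ZZ$. Fix $j$, suppose that some $\chi(z_i^j)$ is non-zero, and take such an $i$ with $|n_i|$ largest. Since $P$ is generic, the numbers $|n_1|,|n_2|,|n_3|$ are distinct. So only this $i$ contributes a term of order $j$ in the class of $1/n_i$, contrary to $(*)$. Thus $\chi$ vanishes on all $z_i^j$. These span the target of $\pi$, and the claim follows.

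\emph{Step 3: leading terms.} By Step 2, the Lie algebra of $H$ contains elements whose parts of lowest degree are $x$ and $y$. Their commutator has lowest part $xy-yx$. Using Step 2 again and subtracting multiples of this commutator, we also find elements with lowest parts $x^2$ and $y^2$.

Let $\cN$ be the graded space spanned by the parts of top degree of the elements of $\cR_{t_1}$. By what we have just seen, it is stable under $D_x,D_y,D_{x^2},D_{y^2}$. Its part of degree $0$ is zero because $R_{1,1}\ne0$. Lemma \ref{words} now shows that the top part $m$ of $m_0(t_1)$ satisfies
\[
m(u,v)=m(uv,1)=m(1,uv).
\]
This is zero if $uv$ begins with $x$, ends with $y$, lies in $\cW$, or is empty. Hence $m=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Let $Q_d$ be the homogeneous part of $Q$ of highest degree $d$.

\emph{Generic $P$.} For $w\in\cW$, a shift of (i) expresses $f_P(y,P^lxw)$ through families indexed by $\cB_P$ and families \eqref{eq:span} with $(u,v)$ of smaller degree. By induction, the families indexed by $\cB_P$ span.

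Suppose that $Q(f_1,\ldots,f_r)$ vanishes at infinitely many $s$. We may take these $s$ to have the same parity. For that parity, (iii) represents each $f_i$ by an element of $\mathcal{D}$, and Lemma \ref{unique} gives $Q(f_1,\ldots,f_r)=0$ in $\mathcal{D}$. Let $\ell$ be a prime factor of $a$. If $b\theta\in\ZZ$, then $a\theta$ has positive $\ell$-adic valuation. Hence, writing $c_{i,\theta}$ for the coefficient $c_\theta$ of $f_i$, we have
\[
a^{-s}f_i=L_i+L_i',\qquad L_i:=\sum_{n\ge1,\ \ell\nmid n}c_{i,n/a}\,n^{-s},
\]
where $L_i'$ involves only $\rho^{-s}$ with $\rho$ of positive valuation. Collecting the terms of valuation zero in $a^{-ds}Q(f_1,\ldots,f_r)$, we get $Q_d(L_1,\ldots,L_r)=0$.

On the other hand, for $\theta\in1/a+\ZZ_{\ge0}$, formula \eqref{eq:dirichlet} shows that the family \eqref{eq:span} has $c_\theta=-\theta^{-l-1}\Res_{t=\theta}F_{u,v}$. By Proposition \ref{residues}, a non-trivial linear combination of the $L_i$ has a non-zero coefficient at every large $n\equiv1\pmod a$, and so at infinitely many primes. This contradicts Lemma \ref{primes}.

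\emph{The form $P=x+y$.} The families indexed by $\cB_P$ span by \eqref{eq:HMO}. For independence we may replace the words $wx$ by the basis $P^{k_1-1}x\cdots P^{k_h-1}x$ of $\HH x$. By \cite[Lemma 3.4]{HMO19},
\begin{equation}\label{eq:star}
Z(yP^{k_1-1}x\cdots P^{k_h-1}x)
=\sum_{j=1}^h\ \sum_{0<n_1\le\cdots\le n_j>\cdots>n_h>0}\frac{(-1)^{h-j}k_j}{n_j\,n_1^{k_1}\cdots n_h^{k_h}}.
\end{equation}
Replacing $k_1$ by $k_1+s$, we find $c'_n=(-1)^{h-1}n^{-k_1-1}\zeta_{<n}(k_h,\ldots,k_2)$. Here and below, a subscript on $\zeta$ restricts all summation variables. By Lemmas \ref{nested} and \ref{zeros}, a non-trivial linear combination of these sequences has only finitely many zeros. By Lemma \ref{primes}, the series $\sum c'_nn^{-s}$ are algebraically independent. The coefficient of $s^d$ in $Q(f_1,\ldots,f_r)\in\mathcal{D}$ is the value of $Q_d$ at these series, so it is non-zero, and Lemma \ref{unique} applies.

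\emph{The form $P=x$.} For words $A,B$, the family is $(\zeta(\mathbf{k},k+s,\mathbf{l}))_s$, with
\[
c_n=n^{-k}\zeta_{<n}(\mathbf{k})\zeta_{>n}(\mathbf{l}).
\]
Here $\mathbf{l}$ is admissible (empty, or with last entry at least $2$), $k\ge1$, and $k\ge2$ if $\mathbf{l}$ is empty. The set $\cB_x$ corresponds to $\mathbf{k}=\{1\}^j$ with $j\ge0$. By Lemma \ref{nested}, the $\CC[1/n]$-module $\mathcal{S}$ spanned by the sequences $\zeta_{<n}(\mathbf{k})$ is free on them.

The harmonic algebra of indices is a commutative Hopf algebra under deconcatenation, and is the polynomial ring in $(1)$ over the span of the admissible indices \cite{Hof97,Hof00}. Let $S$ be its antipode. Since $S(\{1\}^j)$ has degree $j$ in $(1)$ with constant leading coefficient, the harmonic products $S(\{1\}^j)*\mathbf{l}$ form a basis, and so do their images $\{1\}^j*S(\mathbf{l})$. Inverting the identity
\[
\zeta(\mathbf{l})=\sum_{\mathbf{l}=(\mathbf{l}',\mathbf{l}'')}\zeta_{\le n}(\mathbf{l}')\zeta_{>n}(\mathbf{l}'')
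\]
shows that $\zeta_{>n}(\mathbf{l})$ lies in $\mathcal{S}$ and equals $\zeta_{<n}(S(\mathbf{l}))$ modulo indices of lower weight. Thus the products $\zeta_{<n}(\{1\}^j)\zeta_{>n}(\mathbf{l})$ form a $\CC[1/n]$-basis of $\mathcal{S}$.

Expand $c_n\in n^{-1}\mathcal{S}$ in this basis. The terms $n^{-1}\zeta_{<n}(\{1\}^j)\sim(\log n)^j/(j!\,n)$ cannot occur, because $c_n$ and all other terms are summable. Hence the families indexed by $\cB_x$ span. Their coefficient sequences are linearly independent in $\mathcal{S}$, so Lemmas \ref{zeros}, \ref{primes} and \ref{unique} finish the proof as before.
\end{proof}

\section{Some further relations for $x-y$ and $2x+y$}

In this section $P$ is $x-y$ or $2x+y$, and $(p,q)=(at,bt)$. We prove Theorem \ref{extra} and then characterize all linear relations. To a finite linear combination
\[
g=\sum\lambda_{l,u,v}f_P(uy,P^lxv)\qquad\text{we attach}\qquad h(t):=\sum\lambda_{l,u,v}t^{-l}F_{u,v}(t).
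\]
If $g=0$, then $h$ is a Laurent polynomial by \eqref{eq:taylor}. Together with \eqref{eq:dirichlet}, this shows that
\begin{equation}\label{eq:poles}
g=0\iff h\text{ has no pole in }\Theta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{extra}]
Let $P=x-y$ and $h=2F_{1,x}-2F_{y,1}-3t^{-1}F_{1,1}$. In \eqref{eq:res}, the coefficient of the empty word in $\alpha_n(q)$ is $(1-q)\cdots(n-1-q)/(n-1)!$, and the coefficient of $y$ is its image under $-\partial/\partial q$. The coefficients of $1$ and $x$ in the integral are the beta function $B(p,1-q)$ and its image under $-\partial/\partial p$, both at $p=n$. Putting $q=-n$, we get
\[
\Res_{t=n}h=\Bigl(2\sum_{j=n}^{2n}\frac1j-2\sum_{j=n+1}^{2n-1}\frac1j-\frac3n\Bigr)\Res_{t=n}F_{1,1}=0\qquad(n\ge1).
\]
All poles are simple, and $h$ is odd by duality. So $h$ has no pole in $\Theta$.

Let $P=2x+y$ and $h=F_{yP,1}+2F_{y,x}-2t^{-1}F_{y,1}$, with subscripts extended linearly. Put $K(\xi):=\xi^2/(1-\xi)$. For $0<t<1/2$, let
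\[
\varphi_u:=\int_0^1K^{-t}I(0;u;\xi)\,\omega_y,\qquad \varphi^*_v:=\int_0^1K^{t}I(\xi;v;1)\,\omega_x.
\]
Then $\varphi_u\varphi^*_v-F_{u,v}$ is an integral over $\eta<\xi$. It is holomorphic on $\Re t>0$, since $K(\eta)/K(\xi)<1$ there. So it suffices to prove that
\begin{equation}\label{eq:goal}
\varphi_{yP}/\varphi_y+2\varphi^*_x/\varphi^*_1=2/t.
\end{equation}
With $\psi:=\Gamma'/\Gamma$, the beta integral gives $\varphi^*_x/\varphi^*_1=\psi(1+t)-\psi(2t)$. Next, for small $\epsilon$,
\[
\iint_{0<\xi'<\xi<1}K(\xi')^{-\epsilon}K(\xi)^{\epsilon-t}\omega_y(\xi')\omega_y(\xi)=\varphi_y+\epsilon\varphi_{yP}+O(\epsilon^2).
\]
In the variable $\kappa=K/4$ we have $\omega_y=d\kappa/\sqrt{\kappa(1+\kappa)}$, so the inner integral is an incomplete beta integral. By Euler's transformation and the formula for the Mellin transform of ${}_2F_1$, the left-hand side equals
\begin{multline*}
\frac{4^{-t}}{\frac12-\epsilon}\int_0^\infty\kappa^{-t}\,{}_2F_1\bigl(1,1-\epsilon;\tfrac32-\epsilon;-\kappa\bigr)d\kappa\\
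=4^{-t}\,\Gamma(t)\Gamma(1-t)\frac{\Gamma(\frac12-\epsilon)\Gamma(t-\epsilon)}{\Gamma(1-\epsilon)\Gamma(t+\frac12-\epsilon)}.
\end{multline*}
Taking the logarithmic derivative at $\epsilon=0$ and using the duplication formula, we get $\varphi_{yP}/\varphi_y=2\psi(2t)-2\psi(t)$. This proves \eqref{eq:goal}.
\end{proof}

To describe all linear relations, put
\[
(\Lambda,N_0,N_1):=
\begin{cases}
(Y^{-1}C,\ XC^{-1}Y,\ (1+C)^{-1})&(P=x-y),\\
(C,\ C^{-1}XY^{-1},\ 1+X)&(P=2x+y),
\end{cases}
\]
and $G^\sharp:=G[\Lambda^{-1},\Lambda]$. Up to a scalar, $N_i$ is a power series in $x/(t+\frac i2)$ and $y/(t+\frac i2)$. Hence the expansions
\[
N_i^{-1}m=m+\sum_{k\ge1}\bigl(t+\tfrac i2\bigr)^{-k}E_{i,k}m\qquad(i=0,1,\ m\in\cM)
\]
define operators $E_{i,k}$ on $\cM$. They have rational coefficients, and $E_{i,k}$ lowers the degree by $k$. Substituting $F=G^\sharp[\Lambda C^{-1},\Lambda^{-1}]$, we write the function attached to $g$ as a finite sum
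\[
h(t)=\sum_jt^{-j}\langle m_j,G^\sharp(t)\rangle\qquad(m_j\in\cM).
\]

\begin{thm}\label{criterion}
We have $g=0$ if and only if $\langle Em_j,G^\sharp(t)\rangle$ is holomorphic at the two points $t=1/a$ and $t=1/b$ for every $j$ and every product $E$ of the operators $E_{i,k}$, including the empty product.
\end{thm}

Only finitely many of the $Em_j$ are non-zero, and the principal parts at the two points are given by the expansions in the proof of Lemma \ref{analytic}. So this is a finite system of linear equations in the $\lambda_{l,u,v}$.

\begin{proof}
For $P=x-y$, apply \eqref{eq:p} and then \eqref{eq:q} backwards. For $P=2x+y$, apply \eqref{eq:q} and then \eqref{eq:p} twice. This gives \eqref{eq:rec} with $M(t)$ proportional to
\[
(2+C)^{-1}(Y-1)(1+C)^{-1}X\quad\text{and}\quad(1+C)^{-1}(1+X)C^{-1}XY^{-1}C,
\]
respectively. In both cases $\Lambda(t+1)M(t)\Lambda(t)^{-1}$ is proportional to $N_1N_0$. Hence, for $m\in\cM$,
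\begin{equation}\label{eq:sharp}
\langle m,G^\sharp(t+1)\rangle-\langle N_0^{-1}N_1^{-1}m,G^\sharp(t)\rangle
\end{equation}
is a rational function with poles in $\{0,-\frac12,-1\}$.

The set $\Theta$ is the union of two progressions $T$ of step one, which start at $t_1=1/a$ and $t_1=1/b$ and move away from $0$. Let $W$ be the span of all $Em_j$; it is finite-dimensional and stable under $N_0^{\pm1}$ and $N_1^{\pm1}$. By \eqref{eq:sharp}, the largest pole order $\nu\ge0$ of the functions $\langle m,G^\sharp\rangle$ with $m\in W$ is the same at all points of $T$. The condition in the theorem says that $\nu=0$ on both progressions, and so it implies $g=0$ by \eqref{eq:poles}.

Conversely, suppose that $g=0$ and that $\nu>0$ on one progression $T$. For $t\in T$, let $R(t)$ be the linear form on $W$ given by the polar coefficient of order $\nu$ at $t$. Then $R(t_1)\ne0$. Regard the $E_{i,k}$ as non-commuting letters, and define $\mathsf{S}(t)=\sum_ES_E(t)E$ on $T$ by $\mathsf{S}(t_1)=1$ and
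\[
\mathsf{S}(t+1)=\mathsf{S}(t)\Bigl(1+\sum_kt^{-k}E_{0,k}\Bigr)\Bigl(1+\sum_k\bigl(t+\tfrac12\bigr)^{-k}E_{1,k}\Bigr).
\]
By \eqref{eq:sharp}, we have $\langle m,R(t)\rangle=\langle\mathsf{S}(t)m,R(t_1)\rangle$ for $m\in W$. Since $h$ has no pole on $T$,
\[
\sum_ES_E(t)\sum_jt^{-j}\langle Em_j,R(t_1)\rangle=0\qquad(t\in T).
\]
The $S_E$ satisfy the assumptions of Lemma \ref{nested}, so all $\langle Em_j,R(t_1)\rangle$ vanish. This contradicts $R(t_1)\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS18} J.~Ablinger and C.~Schneider, \emph{Algebraic independence of sequences generated by (cyclotomic) harmonic sums}, Ann. Comb. \textbf{22} (2018), 213--244.

\bibitem{CEM05} C.~Costermans, J.-Y.~Enjalbert and Hoang Ngoc Minh, \emph{Algorithmic and combinatoric aspects of multiple harmonic sums}, DMTCS Proc. \textbf{AD} (2005), 59--70.

\bibitem{Gra97} A.~Granville, \emph{A decomposition of Riemann's zeta-function}, Analytic Number Theory (Kyoto, 1996), London Math. Soc. Lecture Note Ser. \textbf{247} (1997), 95--101.

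\bibitem{HMO19} M.~Hirose, H.~Murahara and T.~Onozuka, \emph{$\QQ$-linear relations of specific families of multiple zeta values and the linear part of Kawashima's relation}, arXiv:1903.04140.

\bibitem{HMO21} M.~Hirose, H.~Murahara and T.~Onozuka, \emph{On the linear relations among parametrized multiple series}, arXiv:2111.12975.

\bibitem{HS26} M.~Hirose and N.~Sato, \emph{Iterated beta integrals}, arXiv:2603.25717.

\bibitem{Hof97} M.~E.~Hoffman, \emph{The algebra of multiple harmonic series}, J. Algebra \textbf{194} (1997), 477--495.

\bibitem{Hof00} M.~E.~Hoffman, \emph{Quasi-shuffle products}, J. Algebraic Combin. \textbf{11} (2000), 49--68.

\bibitem{IKZ06} K.~Ihara, M.~Kaneko and D.~Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. \textbf{142} (2006), 307--338.

\bibitem{KMM19} M.~Kaneko, H.~Murahara and T.~Murakami, \emph{Quasi-derivation relations for multiple zeta values revisited}, arXiv:1907.08959.

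\bibitem{Kaw09} G.~Kawashima, \emph{A class of relations among multiple zeta values}, J. Number Theory \textbf{129} (2009), 755--788.

\bibitem{PS97} M.~van der Put and M.~F.~Singer, \emph{Galois Theory of Difference Equations}, Lecture Notes in Math. \textbf{1666}, Springer, 1997.

\bibitem{SS86} H.~N.~Shapiro and G.~H.~Sparer, \emph{On algebraic independence of Dirichlet series}, Comm. Pure Appl. Math. \textbf{39} (1986), 695--745.

\bibitem{Yam13} S.~Yamamoto, \emph{Interpolation of multiple zeta and zeta-star values}, J. Algebra \textbf{385} (2013), 102--114.

\end{thebibliography}

\end{document}
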